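\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\WR}{\mathrm{WReach}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\wei}{\mathbf{w}}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\CONGEST}{\textsf{CONGEST}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Constant-round distributed domination and independence\\ at every distance in sparse graphs}
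\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph class $\Cc$ of bounded expansion and a radius $r\ge 1$. We prove that a network from $\Cc$ can compute a constant-factor approximation of its minimum-weight distance-$r$ dominating set deterministically in $4r$ rounds of the \LOCAL{} model. For $r\ge 2$, the previous algorithm for these classes, which is unweighted, takes $\Oh(\log n)$ rounds. To our knowledge, no constant-round algorithm was known even for $r=2$ on planar graphs.

We also prove that randomization removes the need for long messages. In a constant number of rounds of the broadcast \CONGEST{} model one can compute
\begin{itemize}
\item a distance-$r$ dominating set, and
\item a distance-$r$ independent set,
\end{itemize}
whose expected sizes are within a constant factor of the respective optima. The proofs adapt progressive exploration and fingerprint sampling, which Bosek, Nadara, Pilipczuk, and Zych-Pawlewicz recently combined to design dynamic data structures.
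\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of \emph{Sparsity}, founded by Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{sparsity}, deals with graphs that stay sparse under local contractions. A \emph{depth-$q$ minor} of $G$ arises from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $q$. A class has \emph{bounded expansion} if, for each $q$, the depth-$q$ minors of its members have bounded average degree. Examples are planar graphs, graphs of bounded degree, and all classes that exclude a topological minor. Two problems have long served as test cases for the algorithmic side of the theory:
\begin{itemize}
\item \textsc{Distance-$r$ Dominating Set}: find a smallest set $D$ such that every vertex is within distance $r$ of $D$.
\item \textsc{Distance-$r$ Independent Set}: find a largest set whose vertices have pairwise distances greater than $r$.
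\end{itemize}
Dvo\v{r}\'ak~\cite{Dvorak} gave sequential constant-factor approximations for both, for every $r$ and on every class of bounded expansion.

We study these problems in the distributed setting. The graph is a network whose vertices exchange messages with their neighbors in synchronous rounds, and each vertex must decide whether it belongs to the solution. In the \LOCAL{} model messages are unrestricted. In the broadcast \CONGEST{} model, a vertex sends one $\Oh(\log n)$-bit message per round, the same to all its neighbors. A basic question is which networks admit a constant-factor approximation in a \emph{constant number of rounds}.

For domination with $r=1$ this is well understood. No such algorithm exists for general graphs~\cite{KMW}, or even for graphs of arboricity two~\cite{DGI}. In the \LOCAL{} model, one exists for planar graphs~\cite{LPW}, graphs of bounded genus~\cite{ASS}, classes excluding a topological minor~\cite{CHWW}, and all classes of bounded expansion~\cite{KSV,HKOSV}. Recent work has sharpened the approximation ratios~\cite{AS26,Picavet,W26}. Short messages are known to suffice on planar graphs~\cite{W15}, and covering problems under short broadcasts are the subject of a new preprint~\cite{ASW26}.\footnote{We have not been able to consult the full text of~\cite{ASW26}, and we claim no novelty for $r=1$.}

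Much less is known for $r\ge 2$. One cannot just run the above algorithms on the $r$th power of the network: they rely on the absence of large bicliques, and already the square of a star is complete. Amiri, Ossona de Mendez, Rabinovich, and Siebertz~\cite{AORS} obtained a constant-factor approximation on classes of bounded expansion in $\Oh(\log n)$ deterministic rounds of broadcast \CONGEST. The constant-round algorithms we are aware of need much stronger assumptions. Amiri and Wiederhake~\cite{AW} and Lenzen and Wenning~\cite{LWen} additionally require the girth to be roughly $4r$ or more, while Czygrinow, Han\'ckowiak, and Witkowski~\cite{CHW22} exclude $K_{2,t}$ as a minor. Neither assumption covers planar graphs. As far as we know, it has remained open whether a constant number of rounds suffices on classes of bounded expansion, and even whether it suffices for $r=2$ on planar graphs.

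\paragraph*{Our contribution.} We answer this question positively, for every radius and also in the presence of weights.

\begin{theorem}\label{thm:local}
Fix a class $\Cc$ of bounded expansion and $r\ge 1$. There is a deterministic \LOCAL{} algorithm that, given $G\in\Cc$ with positive vertex weights, computes in $4r$ rounds a distance-$r$ dominating set whose weight is $\Oh_{\Cc,r}(1)$ times the minimum.
\end{theorem}

The number of rounds does not depend on $\Cc$. It is optimal up to the factor $4$, as deterministic algorithms need $r$ rounds already on unweighted trees~\cite{LWen}. By~\cite{DGI}, bounded expansion cannot be relaxed to bounded degeneracy.

The algorithm of Theorem~\ref{thm:local} collects entire neighborhoods, so its messages are long. In the unweighted case we avoid this with the help of randomization.

\begin{theorem}\label{thm:congest}
Fix a class $\Cc$ of bounded expansion and $r\ge 1$. There is a randomized broadcast \CONGEST{} algorithm that on every $G\in\Cc$ stops after $\Oh_{\Cc,r}(1)$ rounds and outputs a distance-$r$ dominating set whose expected size is $\Oh_{\Cc,r}(1)$ times the minimum.
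\end{theorem}

\begin{theorem}\label{thm:ind}
Fix a class $\Cc$ of bounded expansion and $r\ge 1$. There is a randomized broadcast \CONGEST{} algorithm that on every $G\in\Cc$ stops after $\Oh_{\Cc,r}(1)$ rounds and outputs a distance-$r$ independent set whose expected size is $\Omega_{\Cc,r}(1)$ times the maximum.
\end{theorem}

In both theorems the output is always feasible, and the bounds on rounds and messages hold in every execution. Theorem~\ref{thm:ind} cannot be derandomized, even for $r=1$ on cycles and with unbounded messages~\cite{CHW08,LW08}.

Our starting point is the work of Bosek, Nadara, Pilipczuk, and Zych-Pawlewicz~\cite{BNPZ}. They maintain, under edge updates, whether a sparse graph has a distance-$r$ dominating or independent set of a fixed size $k$. We carry their method over to a setting where solutions have unbounded size and no vertex sees the whole graph.

\section{Overview}\label{sec:overview}

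In this section we explain the main ideas and where they come from. Here a \emph{ball} always has radius $r$, and $\gamma$ is the minimum size of a distance-$r$ dominating set.

\subsection{Progressive exploration}

The data structures of~\cite{BNPZ} rest on two ingredients. The first is \emph{progressive exploration}, due to Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST}. One alternately picks a candidate solution and a vertex that is far from it. These choices form a pattern called a \emph{semi-ladder}, and semi-ladders in sparse graphs are short, so the process ends after a constant number of steps. The second is \emph{fingerprint retrieval}: after sampling vertices at geometrically decreasing rates, one of the samples is likely to isolate an element of an unknown set.

In~\cite{BNPZ}, a constant number of steps means that the exploration can be repeated after every update. For us it will mean a constant number of rounds. The obstacle is that the number of steps grows with the size of the solution. We therefore explore around all vertices at once, and we have to ensure that these explorations together produce only $\Oh(\gamma)$ different answers.

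\subsection{A canonical solution}

Assume unit weights. Weak coloring numbers provide a constant $c$ and a family $\mathcal A$ of at most $c\gamma$ balls such that every ball is covered by $c$ members of $\mathcal A$. The algorithm does not know $\mathcal A$. Call a nonempty subset $X$ of a ball \emph{irreducible} if, whenever at most $c$ balls cover $X$, one of them contains $X$. The algorithm picks one dominator for every maximal irreducible set, which is a local rule.

To count these sets, start with the members of $\mathcal A$ and keep splitting every reducible set into at most $c$ proper intersections with balls. A branch of this process yields a semi-ladder, so its length is at most a constant $\ell$. We end with at most $c^{\ell+1}\gamma$ irreducible pieces. Now, an irreducible set lies in a member of $\mathcal A$, and at every split it stays inside one part. So every maximal irreducible set is one of the pieces. Section~\ref{sec:local} proves a weighted version of this argument.

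The argument imitates the decomposition of a Noetherian space into irreducible components. Testing whether a neighborhood is covered by few others goes back to~\cite{LPW}, and nested intersections of neighborhoods are used for $r=1$ in~\cite{CHWW,KSV}. The link between semi-ladders and chains of intersections appears in the work of Guillemot~\cite{Guillemot}.

\subsection{Short messages}

Suppose we already have a dominating set whose approximation ratio grows very slowly with $n$. In Section~\ref{sec:hash} we use it to shrink the set of relevant dominators until most of them see only a few others. We then give them short random names, as in color coding~\cite{AYZ}. All the information needed by the local rule now fits in one message.

The harder task is to reach such a ratio, starting from the trivial solution $V(G)$. This is done in Section~\ref{sec:explore}. In each step of an exploration, the current dominators draw geometric random levels, which induce priorities on all vertices. The next step considers only the vertices that are far from every vertex of high priority. Sampling ensures that in any fixed set only a few dominators attain the top level. Consequently, all but a few vertices are outranked in each step by a vertex from their weak reachability set, and an outranking vertex can be discarded only once. So a vertex that keeps a high priority for many steps is one of the few exceptions, and we can afford to select it. A constant number of repetitions brings the ratio down to a power of $\log\log\log n$.

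\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\ldots,k\}$, and logarithms are binary. We fix a class $\Cc$ of bounded expansion and $r\ge 1$. The network is a nonempty graph $G\in\Cc$ with vertex set $V$. All constants, including those hidden in $\Oh(\cdot)$, may depend on $\Cc$, on $r$, and on an auxiliary radius $q$ where one is fixed.

\subsection{Graphs}

By $B_q(u)$ we denote the set of vertices at distance at most $q$ from $u$, and $B_q(S)=\bigcup_{u\in S}B_q(u)$. For $H\subseteq V$ and $u\notin H$, the corresponding set in $G-H$ is $B_q^{G-H}(u)$. A set $S$ \emph{dominates} $X$ if $X\subseteq B_r(S)$; we use the same word for single vertices. A \emph{dominating set} is one that dominates $V$, and $\gamma$ is the minimum size of such a set.

Given a linear order of $V$, let $\WR_q[v]$ be the set of vertices $z$ for which there is a walk of length at most $q$ from $v$ to $z$ whose smallest vertex is $z$. In particular $v\in\WR_q[v]$. We put $\WR_q[S]=\bigcup_{v\in S}\WR_q[v]$. We will often use the following immediate fact:
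\begin{quote}
the smallest vertex on a $u$-$v$ walk of length at most $q$ lies in $\WR_q[u]\cap\WR_q[v]$.
\end{quote}
Our proofs rely on two known results.

\begin{theorem}[Zhu~\cite{Zhu}]\label{thm:wcol}
For every $q\in\N$ there is $c_q\in\N$ such that every $G\in\Cc$ has a vertex order with $|\WR_q[v]|\le c_q$ for all $v$.
\end{theorem}

Whenever a proof mentions $\WR_q$, we fix such an order, and \emph{smallest} refers to it. These orders are used only in the analysis and are never computed.

A \emph{semi-ladder of order $h$} consists of vertices $x_1,\ldots,x_h$ and $u_1,\ldots,u_h$ with $\dist(x_i,u_i)>r$ for all $i$, and $\dist(x_i,u_j)\le r$ for all $j<i$.

\begin{theorem}[{\cite[Lemma 29 of the arXiv version]{FPST}}]\label{thm:sli}
There is $\ell\in\N$, depending only on $\Cc$ and $r$, such that every semi-ladder in a graph from $\Cc$ has order at most $\ell$.
\end{theorem}

\subsection{Computation}

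Vertices have distinct identifiers and private random bits, and local computation is free. Constants such as $c_q$ and $\ell$ are built into the algorithms. A vertex set is \emph{given} or \emph{computed} if every vertex knows whether it belongs to the set.

In broadcast \CONGEST, the vertices know a common upper bound $n\ge\max(|V|,16)$, and identifiers and messages have $\Oh(\log n)$ bits. The constant in the message length is immaterial, because a message can be spread over several rounds. We call an algorithm \emph{fast} if it takes $\Oh(1)$ rounds in this model. If every vertex holds a value of $\Oh(\log n)$ bits, then in $q$ rounds every $u$ can learn the minimum, the maximum, or the bitwise OR of the values in $B_q(u)$, or in $B_q^{G-H}(u)$. We call this \emph{flooding}.

\section{Domination with unbounded messages}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}, in a slightly more general form that we will need later. An \emph{instance} consists of
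\begin{itemize}
\item a set $P\subseteq V$ of \emph{points} and a set $U\subseteq V$ of \emph{candidates} that dominates $P$; and
\item weights $\wei\colon U\to\mathbb R_{>0}$ and a linear order $\prec$ on $U$ along which $\wei$ is nondecreasing.
\end{itemize}
For $D\subseteq U$ we write $\wei(D)$ for its total weight, and $\opt$ is the least weight of a subset of $U$ that dominates $P$. In this section $c=c_{2r}$.

\subsection{Components}

A nonempty set $X\subseteq P$ is \emph{admissible} if a single candidate dominates it. Then $e(X)$ is the $\prec$-first such candidate, and $\pi(X)=\wei(e(X))$ is the \emph{price} of $X$.

For $\varnothing\neq X\subseteq Y\subseteq P$, we say that $X$ is \emph{thin in $Y$} if some candidate dominates $X$ but not $Y$. The \emph{height} $h(X)$ is the largest $h$ for which there are nonempty sets $X=X_0\supseteq X_1\supseteq\dots\supseteq X_h$, each thin in the previous one. Clearly, if $X$ is thin in $Y$, then $h(X)<h(Y)$.

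\begin{lemma}\label{lem:height}
Every nonempty $X\subseteq P$ has height at most $\ell$.
\end{lemma}
\begin{proof}
Take a chain as above. For $i\in[h]$, pick a candidate $u_i$ that dominates $X_i$ and fails to dominate some $x_i\in X_{i-1}$. For $j<i$ we have $x_i\in X_j$, so $u_j$ dominates $x_i$. This is a semi-ladder of order $h$, and Theorem~\ref{thm:sli} applies.
\end{proof}

\begin{definition}\label{def:component}
A \emph{splitting} of an admissible set $X$ is a pair $(S,D)$ of subsets of $U$ such that
\begin{enumerate}
\item[(S1)] $S\cup D$ dominates $X$;
\item[(S2)] $|S|\le 2c\,(\ell+1-h(X))$ and $\wei(D)\le c\,\pi(X)$; and
\item[(S3)] no single vertex of $S\cup D$ dominates $X$.
\end{enumerate}
An admissible set without a splitting is \emph{irreducible}. A \emph{component} is an inclusion-wise maximal irreducible set. A candidate is \emph{elected} if it equals $e(X)$ for some component $X$.
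\end{definition}

Singletons are irreducible, since for them (S1) contradicts (S3). Hence every point lies in a component, and the elected candidates dominate $P$.

\subsection{The weight of the elected candidates}

We first show that a cover of an admissible set can be replaced by a cheap one, unless the set is assigned to one of a few exceptional candidates.

\begin{lemma}\label{lem:cover}
For every $D\subseteq U$ there is $\widehat D\subseteq U$ with $\wei(\widehat D)\le c(r+1)\,\wei(D)$ and the following property. If $X$ is admissible and $e(X)\notin\widehat D$, then there are $S',D'\subseteq U$ such that
\begin{itemize}
\item $S'\cup D'$ dominates $X\cap B_r(D)$;
\item $|S'|\le 2c$ and $\wei(D')\le c\,\pi(X)$; and
\item every vertex of $S'\cup D'$ that dominates $X$ belongs to $D$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $D\neq\varnothing$. For $z\in V$ let $D_z=\{d\in D: z\in\WR_{2r}[d]\}$, so that $\sum_z\wei(D_z)\le c\,\wei(D)$. For $0\le i\le r$ let $Z_{z,i}=B_i(z)\cap P$. Define
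\[\widehat D=\{e(Z_{z,i}) : Z_{z,i}\text{ is admissible and }\pi(Z_{z,i})\le\wei(D_z)\}.\]
Then $\wei(\widehat D)\le(r+1)\sum_z\wei(D_z)\le c(r+1)\,\wei(D)$.

Let $X$ be admissible with $u=e(X)\notin\widehat D$. We build $S'$ and $D'$ by treating each of the at most $c$ vertices $z\in\WR_{2r}[u]$ as follows.
\begin{enumerate}
\item Add to $S'$ a vertex $d_z\in D$ nearest to $z$.
\item Let $i=r-\dist(u,z)$. If $i\ge 0$ and $Z=Z_{z,i}$ is nonempty, then $u$ dominates $Z$, so $e(Z)\preceq u$.
\begin{itemize}
\item If $e(Z)\prec u$, add $e(Z)$ to $S'$. This vertex does not dominate $X$, because $u=e(X)$.
\item If $e(Z)=u$, add all of $D_z$ to $D'$. Here $\wei(D_z)<\wei(u)=\pi(X)$, because $u\notin\widehat D$.
\end{itemize}
\end{enumerate}
The last two properties hold by construction. For the first, let $x\in X$ be dominated by $d\in D$. Concatenate a shortest $u$-$x$ path with a shortest $x$-$d$ path, and let $z$ be the smallest vertex of this walk. Then $z\in\WR_{2r}[u]$ and $d\in D_z$. If $z$ is on the second path, then $\dist(x,d_z)\le\dist(x,z)+\dist(z,d)\le r$. If $z$ is on the first path, then $x$ lies in the set $Z$ of step~2. That step added either $e(Z)$ or $d$, and each of them dominates $x$.
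\end{proof}

\begin{lemma}\label{lem:elected}
The elected candidates have total weight $\Oh(\opt)$.
\end{lemma}
\begin{proof}
We build a rooted tree whose nodes are labelled with subsets of $P$. Some nodes also carry a pair of subsets of $U$. The root has label $P$ and pair $(\varnothing,D^\star)$, where $D^\star$ is an optimal solution. A node with label $Y$ and pair $(S,D)$ has a child labelled $Y\cap B_r(u)$ for each $u\in S\cup D$ for which this set is nonempty. Such a label is admissible. If it is irreducible, the child is a leaf. Otherwise the child carries a splitting of its label, and we continue.

Consider a non-root node with label $Y$ and pair $(S,D)$. By (S3), the labels of its children are thin in $Y$. So by Lemma~\ref{lem:height}, the tree has depth at most $\ell+1$. The child created for $u$ has price at most $\min(\pi(Y),\wei(u))$. So by (S2), the children have total price at most $\kappa\,\pi(Y)$, where $\kappa=c(2\ell+3)$. The children of the root have total price at most $\opt$. Therefore all non-root nodes together have price at most $(1+\kappa+\dots+\kappa^\ell)\,\opt\le\kappa^{\ell+1}\opt$.

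Let $F$ consist of the vertices $e(Y)$ for the labels $Y$ of non-root nodes, together with the sets $\widehat D$ for all pairs $(S,D)$ in the tree. By (S2) and Lemma~\ref{lem:cover},
\[\wei(F)\le\kappa^{\ell+1}\opt+c(r+1)\bigl(1+c\kappa^{\ell+1}\bigr)\opt=\Oh(\opt).\]
It remains to show that every elected candidate is in $F$.

Suppose that $X$ is a component with $e(X)\notin F$. Take a deepest node whose label $Y$ contains $X$. We claim that it carries a pair $(S,D)$ with
\[|S|\le 2c\,(\ell-h(X)).\]
For the root this follows from Lemma~\ref{lem:height}. For any other node we have $e(Y)\in F$, so $e(X)\ne e(Y)$. Then $X$ and $Y$ are not dominated by the same candidates, which means that $X$ is thin in $Y$. By the maximality of $X$, the set $Y$ is not irreducible, so the node carries a splitting. The claim now follows from (S2) and $h(Y)\ge h(X)+1$.

Since $e(X)\notin\widehat D$, Lemma~\ref{lem:cover} provides sets $S'$ and $D'$. As $S\cup D$ dominates $X$, the pair $(S\cup S',D')$ satisfies (S1) and (S2) for $X$. Since $X$ is irreducible, (S3) fails: some $u\in S\cup S'\cup D'$ dominates $X$. By the last property in Lemma~\ref{lem:cover}, $u\in S\cup D$. Thus $X$ is contained in the label $Y\cap B_r(u)$ of a child, which contradicts the choice of the node.
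\end{proof}

\subsection{Locality}

The \emph{trace} of a point $x$ is $\tau(x)=B_r(x)\cap U$. For $X\subseteq P$ we write $\tau(X)=\{\tau(x):x\in X\}$. This is a set, so multiplicities are forgotten.

\begin{lemma}\label{lem:locality}
Let $u\in U$, and let $P'\subseteq P$ contain every admissible set that meets $B_r(u)$. Whether $u$ is elected can be determined from $\tau(P')$ and from the weights and relative order of the candidates occurring in these traces. The procedure is unaffected by an injective renaming of these candidates and $u$.
\end{lemma}
\begin{proof}
The candidates that dominate a nonempty set $X$ are those in $\bigcap_{x\in X}\tau(x)$, and a set of candidates dominates $X$ exactly when it meets every member of $\tau(X)$. Candidates occurring in no member of $\tau(X)$ can be dropped from a splitting. Hence admissibility, $e(X)$, $h(X)$, and irreducibility depend only on $\tau(X)$, the weights, and the order. So we may apply these notions to families of traces, and the components are the preimages of the maximal irreducible subfamilies of $\tau(P)$.

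If $u$ dominates a nonempty $X$, then every admissible superset of $X$ lies in $P'$. Therefore $u$ is elected if and only if $u=e(\mathcal T)$ for some maximal irreducible subfamily $\mathcal T$ of $\tau(P')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $P=U=V$, and order the vertices by weight, breaking ties by identifiers. In $r$ rounds every vertex learns its trace, with weights. In $3r$ more rounds every $u$ learns $\tau(B_{3r}(u))$. By Lemma~\ref{lem:locality}, it can now decide whether it is elected. The elected vertices form a dominating set, whose weight is bounded by Lemma~\ref{lem:elected}.
\end{proof}

\section{From a slowly growing ratio to a constant one}\label{sec:hash}

From now on all weights are equal to $1$. In this section we simulate the election with short messages, assuming that a fairly good dominating set is given.

\subsection{Guards}

We begin with a distributed counterpart of the closure lemma of Drange et al.~\cite{Drange}.

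\begin{lemma}\label{lem:guards}
Fix $q\ge 1$. There are a constant $K$ and a fast deterministic algorithm that, given $S\subseteq V$, computes $S^+\supseteq S$ with $|S^+|\le K|S|$ and the following property. For every $u\in V$ there is a set $L(u)\subseteq S^+$ of size at most $K$ that meets every walk of length at most $q$ from $u$ to $S$.
\end{lemma}
\begin{proof}
Let $c=c_q$, $K_0=1$, and $K_i=c(K_0+\dots+K_{i-1})$. Start with $S_0=S$ and $L_0(u)=\{u\}\cap S$. In step $i\in[q]$, every vertex broadcasts its list $L_{i-1}$, and every $u$ forms
\[M_i(u)=\bigcup_{y\in B_1(u)}L_{i-1}(y).\]
If $|M_i(u)|\le K_i$, then $L_i(u)=M_i(u)$. Otherwise $u$ \emph{overflows} and sets $L_i(u)=\{u\}$. We obtain $S_i$ by adding the overflowing vertices to $S_{i-1}$. By induction, $L_i(u)$ is a subset of $S_i$ of size at most $K_i$ that meets every walk of length at most $i$ from $u$ to $S$. In particular, the algorithm is fast. We put $S^+=S_q$ and $L(u)=L_q(u)$.

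It remains to bound $|S_q|$. Suppose that $u$ overflows in step $i$, and write $\Lambda(z)=\bigcup_{j<i}L_j(z)$. The sets $\Lambda(z)$ for $z\in\WR_q[u]$ have at most $K_i$ elements in total, so some $t\in M_i(u)\subseteq S_{i-1}$ lies in none of them. Tracing back how $t$ was forwarded to $u$, we get a $u$-$t$ walk of length at most $i$ on which every vertex $z\neq u$ satisfies $t\in\Lambda(z)$. The smallest vertex of this walk belongs to $\WR_q[u]$, so by the choice of $t$ it is $u$. Thus $u\in\WR_q[t]$. We conclude that $S_i\subseteq\WR_q[S_{i-1}]$, and hence $|S_q|\le c^q|S|$.
\end{proof}

\subsection{Separating the candidates}

Applying Lemma~\ref{lem:guards} to a random sample of a set $U$ gives a small set whose removal leaves the vertices of $U$ scattered.

\begin{lemma}\label{lem:separate}
Fix $q\ge1$. There are a constant $C\ge1$ and a fast randomized algorithm that, given $U\subseteq V$ and a common parameter $Q\ge1$, computes $H\subseteq V$ with
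\[\Ex|H|\le\frac{C|U|}{Q}\qquad\text{and}\qquad \Ex\sum_{t\in U\setminus H}\bigl|U\cap B_q^{G-H}(t)\bigr|^2\le C\,Q^{6q}\,|U|.\]
\end{lemma}
\begin{proof}
Put each vertex of $U$ into $S$ independently with probability $1/Q$. Let $H=S^+$ be given by Lemma~\ref{lem:guards} for radius $2q$, with constant $K$. The first bound is immediate. For the second, let $c=c_{2q}$. For $z\in V$, let $f(z)$ be the maximum number of paths from $z$ to $U$, of lengths between $1$ and $2q$, that pairwise share only $z$. We make three observations.

\begin{enumerate}
\item[(a)] \emph{At most $c|U|$ vertices $z$ have $f(z)\ge c$.} The smallest vertex of each of the $f(z)$ paths is in $\WR_{2q}[z]$, so it differs from $z$ for at most $c-1$ paths. If $f(z)\ge c$, it follows that $z\in\WR_{2q}[U]$.

\item[(b)] \emph{We have $\Prob(z\notin H)\le 2^K\exp(-f(z)/(2Q))$.} Let $\xi$ count the paths, among a fixed family of $f(z)$ paths as above, that end in $S$. If $z\notin H$, then $z\notin L(z)$, so $\xi\le|L(z)|\le K$. By Markov's inequality, $\Prob(\xi\le K)\le 2^K\,\Ex[2^{-\xi}]=2^K(1-\frac1{2Q})^{f(z)}$.

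\item[(c)] \emph{Let $U(z,m)$ be the set of vertices of $U$ reachable from $z$ by a walk of length at most $2q$ on which $f\le m$. Then $|U(z,m)|\le(m+1)^{2q}$.} In the subgraph induced by the vertices with $f\le m$, take a breadth-first search tree from $z$ and keep only the paths to $U(z,m)$. A node $y$ of the resulting tree has at most $f(y)\le m$ children, and the depth is at most $2q$.
\end{enumerate}

The sum in the statement counts the triples $(t,t',t'')\in U^3$ such that $t$ is joined to $t'$ and to $t''$ by paths of length at most $q$ in $G-H$. For such a triple, let $z$ maximize $f$ over the two paths. If $f(z)<c$, then $t',t''\in U(t,c)$, and by (c) there are $\Oh(|U|)$ such triples. Otherwise $f(z)\ge c$, $z\notin H$, and $t,t',t''\in U(z,f(z))$. By (a), (b), and (c), the expected number of these triples is at most
\[c|U|\cdot\sup_{m\ge0}\,(m+1)^{6q}\,2^K\exp(-m/(2Q)).\]
Since $m+1\le Q(m/Q+1)$, this is $\Oh(Q^{6q}|U|)$.
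\end{proof}

\subsection{Election with short names}

\begin{lemma}\label{lem:finish}
Let $\delta=1/(36r+1)$. There is a fast randomized algorithm that, given a dominating set $D$, computes a dominating set of expected size $\Oh\bigl(\gamma+|D|/(\log\log n)^{\delta}\bigr)$.
\end{lemma}
\begin{proof}
Let $U=D^+$ be given by Lemma~\ref{lem:guards} for radius $2r$, so $|U|=\Oh(|D|)$. For every vertex $d$, the set $L(d)$ dominates $B_r(d)$. Indeed, for $x\in B_r(d)$ it meets the walk that follows shortest paths from $d$ to $x$ and from $x$ to $D$, and every vertex of this walk dominates $x$. Hence $U$ contains a dominating set of size $\Oh(\gamma)$.

Let $N=\lfloor\log\log n\rfloor$. Compute $H$ by Lemma~\ref{lem:separate} for $U$, with $q=6r$ and $Q=N^\delta$, and let $P=V\setminus B_r(H)$. Every path of length at most $r$ with an end in $P$ avoids $H$. Every $u\in U\setminus H$ now draws an independent uniform \emph{name} from $[N]$. Consider the instance with points $P$, candidates $U\setminus H$, and unit weights, where candidates are ordered by name and then by identifier. It has $\opt=\Oh(\gamma)$, so by Lemma~\ref{lem:elected} it has $\Oh(\gamma)$ elected candidates, whatever the names are. The algorithm continues as follows.
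\begin{enumerate}
\item Every point learns the set of names occurring in its trace.
\item Every candidate $u$ learns which subsets of $[N]$ were obtained in step~1 by the points of $P_u=P\cap B_{3r}^{G-H}(u)$.
\item Every candidate runs the procedure of Lemma~\ref{lem:locality} on this family, treating names as candidates. It \emph{volunteers} if its own name is reported as elected.
\item The output consists of $H$, the volunteers, and the traces of all points that no volunteer dominates.
\end{enumerate}
Steps 1, 2, and 4 are floodings of bit vectors of length at most $2^N\le\log n$. So the algorithm is fast, and its output is always a dominating set.

Call a candidate $u$ \emph{unlucky} if two candidates in $B_{6r}^{G-H}(u)$ have the same name. By Lemma~\ref{lem:separate}, the expected number of unlucky candidates is $\Oh(Q^{36r}|U|/N)=\Oh(|D|/N^\delta)$. The same bound holds for $\Ex|H|$. It thus suffices to prove that every output vertex outside $H$ is elected or unlucky.

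The set $P_u$ satisfies the assumption of Lemma~\ref{lem:locality}. Indeed, if an admissible set $X$ contains $x\in B_r(u)$, then any $x'\in X$ is reached from $u$ through $x$ and $e(X)$ by three paths of length at most $r$, each with an end in $P$. Moreover, $u$ and all traces in $\tau(P_u)$ lie in $B_{4r}^{G-H}(u)$. Hence $u$ decides correctly in step~3 unless two candidates in $B_{4r}^{G-H}(u)$ share a name. In particular, every volunteer is elected or unlucky. Finally, let $x$ be a point that no volunteer dominates. Some $v\in\tau(x)$ is elected, and it decided incorrectly. For every $u\in\tau(x)$ we have $B_{4r}^{G-H}(v)\subseteq B_{6r}^{G-H}(u)$, so $u$ is unlucky.
\end{proof}

\section{Progressive exploration with short messages}\label{sec:explore}

This section is devoted to the following statement, which improves any given solution.

\begin{lemma}\label{lem:reduce}
There are a constant $T$ and a randomized broadcast algorithm that, given a dominating set $D$ and common integers $b\ge2$ and $s\ge1$, computes a dominating set of expected size
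\[\Oh\bigl(s^T\,b\,\gamma+|D|/b^{s}\bigr).\]
The algorithm takes $\Oh(1)$ rounds and uses messages of $\Oh(\log n+s^{T+1})$ bits.
\end{lemma}

Throughout the section, $c=c_{3r}$, $T=(c+1)^{r+1}$, and $p=(2r+1)(s+1)$. We abbreviate $\WR_{3r}$ to $\WR$.

\subsection{The algorithm}

\paragraph*{Levels.} Every vertex outside $D$ picks as its parent a neighbor that is closer to $D$. This defines a spanning forest of depth at most $r$ with root set $D$. Let $\chi(x)$ be the root above $x$. For every $j\in[T]$, every root $t$ independently draws a \emph{level} $g_j(t)\in\{0,\ldots,s\}$ with
\[\Prob(g_j(t)\ge i)=b^{-i}\qquad\text{for }0\le i\le s.\]
This is the sampling at geometric rates used for fingerprint retrieval in~\cite{BNPZ}, and much earlier in probabilistic counting~\cite{FM}.

\paragraph*{Priorities.} A \emph{trail through $x$} is a walk $y_0,\ldots,y_m$ that starts at $y_0=\chi(x)$, follows the forest down to $x$, and then makes at most $r$ arbitrary steps. Thus $m\le2r$, and every vertex of the trail dominates $x$. In step $j$, the trail \emph{offers} to $y_i$ the value
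\[(2r+1)\bigl(g_j(y_0)+1\bigr)-i\ \in[p].\]
Offers strictly decrease along a trail. Also, any offer from a root of higher level exceeds any offer from a root of lower level.

\paragraph*{Explorations.} We run one exploration for every sequence $\mu=(\mu_1,\ldots,\mu_T)\in[p]^T$, all in parallel and with the same levels. We omit $\mu$ from the notation. Start with $W_1=V$. In step $j\in[T]$, let the \emph{priority} $\rho_j(u)$ be the largest value offered to $u$ by a trail through a vertex of $W_j$, or $0$ if there is none. Note that
\begin{equation}\label{eq:positive}
\rho_j(u)>0\quad\text{if and only if}\quad B_r(u)\cap W_j\neq\varnothing.
\end{equation}
We then keep only the vertices that are far from all vertices of priority above $\mu_j$:
\begin{equation}\label{eq:next}
W_{j+1}=\{x\in W_j:\rho_j(u)\le\mu_j\text{ for all }u\in B_r(x)\}.
\end{equation}

\paragraph*{Selection.} For $y\in V$ and $0\le i\le r$, let
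\[J_i(y)=\{j\in[T]:\rho_j(u)\ge\mu_j\text{ for some }u\in B_i(y)\}.\]
Call $y$ \emph{$i$-popular} if $|J_i(y)|\ge(c+1)^{i+1}$. The exploration \emph{selects} $y$ if $y$ is $0$-popular, or if for some $i\in[r]$ it is $i$-popular and has no $(i-1)$-popular neighbor. The output is the set of vertices selected by at least one exploration.

\paragraph*{Implementation.} The forest is built once. In $\Oh(1)$ rounds every vertex learns its depth, its parent, its children, and the levels of its root. Consider step $j$ of one exploration. By passing one bit up the forest, every vertex learns whether its subtree meets $W_j$. If so, it knows the offer it gets on the forest part of a trail. The vertices of $W_j$ then start $r$ rounds in which every vertex forwards the best offer obtained from them, decreased by one. Taking the best offer of either kind gives $\rho_j$. Flooding the maximum of $\rho_j$ for $r$ rounds determines $W_{j+1}$, and also whether $j\in J_i(y)$. One final round suffices for the selection.

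An exploration thus sends messages of $\Oh(\log p)$ bits, and \emph{no identifiers}. All $p^T$ explorations together need $\Oh(s^{T+1})$ bits per message, as claimed.

\subsection{Analysis}

\begin{claim}\label{cl:dominates}
The output is a dominating set.
\end{claim}
\begin{proof}
Fix $v\in V$. The objects $W_j$ and $\rho_j$ depend on $\mu$ only through $\mu_1,\ldots,\mu_{j-1}$, so we may define $\mu$ inductively by $\mu_j=\max_{u\in B_r(v)}\rho_j(u)$. By~\eqref{eq:next} we have $v\in W_j$ for all $j$, so by~\eqref{eq:positive} indeed $\mu_j\in[p]$. In this exploration $J_r(v)=[T]$, so $v$ is $r$-popular. An $i$-popular vertex is either selected or, with $i\ge 1$, has an $(i-1)$-popular neighbor. Hence we reach a selected vertex from $v$ in at most $r$ steps.
\end{proof}

To bound the size of the output, fix a minimum dominating set $D^\star$ and let $A=\WR[D^\star]$. Then $|A|\le c\gamma$. For every exploration $\mu$, step $j$, and vertex $a\in A$, consider the set of roots
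\[R_{\mu,j,a}=\{\chi(x):x\in B_r(a)\cap W_j\},\]
and \emph{mark} those of its members that maximize $g_j$. Let $M$ be the set of all roots marked at least once. Marks are used only in the analysis.

\begin{claim}\label{cl:marks}
$\Ex|M|\le T p^T b\,|A|+T|D|/b^s$.
\end{claim}
\begin{proof}
The second term accounts for the roots that draw level $s$ in some step. Fix $\mu,j,a$ and condition on $g_1,\ldots,g_{j-1}$. This determines $R=R_{\mu,j,a}$, while $g_j$ remains independent. For $i<s$ we have $\Prob(g_j(t)=i)\le b\cdot\Prob(g_j(t)=i+1)$. So the expected number of members of $R$ that maximize $g_j$ with a level below $s$ is at most
\[b\sum_{t\in R}\sum_{i<s}\Prob\bigl(g_j(t)=i+1\text{ and }g_j(t')\le i\text{ for all }t'\in R\setminus\{t\}\bigr).\]
The events in this sum are pairwise disjoint, so the expression is at most $b$. Summing over $\mu,j,a$ gives the first term.
\end{proof}

The next claim is the core of the argument. It holds for every outcome of the random choices.

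\begin{claim}\label{cl:selected}
Every selected vertex belongs to $A\cup\WR[M]$.
\end{claim}
\begin{proof}
Suppose that an exploration $\mu$ selects $y\notin A\cup\WR[M]$. Let $i$ be such that $y$ is $i$-popular and, if $i\ge1$, has no $(i-1)$-popular neighbor. For every $j\in J_i(y)$, fix $u_j\in B_i(y)$ with $\rho_j(u_j)\ge\mu_j$ and a shortest path $\Pi_j$ from $y$ to $u_j$. Call $j$ \emph{direct} if $y$ is the smallest vertex of $\Pi_j$, and \emph{indirect} otherwise.

\emph{Indirect steps.} There are none if $i=0$, so let $i\ge1$. Group the indirect steps by the smallest vertex $z$ of $\Pi_j$, which lies in $\WR[y]\setminus\{y\}$. For each group, fix a neighbor $y_z$ of $y$ on a shortest $y$-$z$ path. Every $j$ in the group satisfies $\dist(y_z,u_j)\le i-1$, and therefore $j\in J_{i-1}(y_z)$. As $y_z$ is not $(i-1)$-popular, there are at most $c\,((c+1)^i-1)$ indirect steps. This bound is also valid for $i=0$.

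\emph{Direct steps.} We show that for every direct $j$,
\begin{equation}\label{eq:outrank}
\text{there is }z_j\in\WR[y]\text{ with }\rho_j(z_j)>\mu_j.
\end{equation}
Since $\rho_j(u_j)\ge\mu_j\ge1$, some trail through a vertex $x\in W_j$ offers $\rho_j(u_j)$ to $u_j$. Let $t=\chi(x)$. There are two cases.
\begin{itemize}
\item Suppose $t\in M$. Walk from $y$ along $\Pi_j$ to $u_j$, and then along the trail back to $t$, starting from the position at which the offer is made. This walk has length at most $3r$, so its smallest vertex $z$ is in $\WR[y]\cap\WR[t]$. As $y\notin\WR[M]$, the vertex $z$ is smaller than $y$. Since $j$ is direct, $z$ is not on $\Pi_j$. So $z$ occurs on the trail before $u_j$ and gets a larger offer. We take $z_j=z$.
\item Suppose $t\notin M$. Let $d\in D^\star$ dominate $x$. Walk from $y$ along $\Pi_j$ to $u_j$, and then along shortest paths to $x$ and to $d$. This walk has length at most $3r$, so its smallest vertex $a$ is in $\WR[y]\cap A$. As $y\notin A$, the vertex $a$ is again not on $\Pi_j$. Hence $a$ dominates $x$, and $t\in R_{\mu,j,a}$. Since $t$ is unmarked, some $x'\in B_r(a)\cap W_j$ has $g_j(\chi(x'))>g_j(t)$. A trail through $x'$ that ends at $a$ offers more than $\rho_j(u_j)$. We take $z_j=a$.
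\end{itemize}
This proves~\eqref{eq:outrank}. By~\eqref{eq:next}, the vertex $z_j$ dominates no vertex of $W_{j+1}$. So by~\eqref{eq:positive}, it has priority $0$ in all later steps. Consequently the vertices $z_j$ are pairwise distinct, and there are at most $|\WR[y]|\le c$ direct steps.

Altogether $|J_i(y)|\le c\,(c+1)^i<(c+1)^{i+1}$. So $y$ is not $i$-popular, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
We have already bounded the rounds and the messages. By Claims~\ref{cl:dominates} and~\ref{cl:selected}, the output is a dominating set of size at most $c(\gamma+|M|)$. Now apply Claim~\ref{cl:marks}, using $p=\Oh(s)$ and $|A|\le c\gamma$.
\end{proof}

\section{Domination and independence with short messages}\label{sec:main}

We now combine the tools of the last two sections.

\subsection{Domination}

\begin{proof}[Proof of Theorem~\ref{thm:congest}]
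We start with $D_0=V$ and apply Lemma~\ref{lem:reduce} $T+3$ times, always with fresh randomness. Its bound is linear in $|D|$, so bounds on expected sizes compose. Every application has $s^{T+1}=\Oh(\log n)$ and is therefore fast.

First let $s=\lceil(\log n)^{1/(T+1)}\rceil$ and $b_i=2^{s^{T+1-i}}$ for $0\le i\le T+1$. Then $b_0\ge n$, $b_i^s=b_{i-1}$, and $b_{T+1}=2$. For $i\in[T+1]$, obtain $D_i$ from $D_{i-1}$ using the parameters $b_i$ and $s$. We claim that $\Ex|D_i|=\Oh(s^Tb_i\gamma)$. This holds for $i=0$, and inductively
\[\Ex|D_i|=\Oh\bigl(s^Tb_i\gamma+s^Tb_{i-1}\gamma/b_i^s\bigr)=\Oh(s^Tb_i\gamma).\]
The induction has a constant number of steps, so $\Ex|D_{T+1}|=\Oh(s^T\gamma)=\Oh(\gamma\log n)$.

Next, an application with $b=2$ and $s=\lceil\log\log n\rceil$ gives expected size $\Oh(\gamma(\log\log n)^T)$. Another one, with $b=2$ and $s=\lceil T\log\log\log n\rceil$, gives $\Oh(\gamma(\log\log\log n)^T)$. Finally, Lemma~\ref{lem:finish} produces a dominating set of expected size
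\[\Oh\left(\gamma+\gamma\cdot\frac{(\log\log\log n)^T}{(\log\log n)^{\delta}}\right)=\Oh(\gamma).\qedhere\]
\end{proof}

\subsection{Independence}

The last proof is a distributed form of Dvo\v{r}\'ak's approximate duality between domination and independence~\cite{Dvorak}.

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Let $k=\lfloor r/2\rfloor$, and let $\gamma_k$ be the minimum size of a distance-$k$ dominating set. A ball of radius $k$ contains at most one vertex of a distance-$r$ independent set, so the optimum is at most $\gamma_k$. It thus suffices to compute a distance-$(2k+1)$ independent set of expected size $\Omega(\gamma_k)$.

Compute a distance-$k$ dominating set $D$ with $\Ex|D|\le C_0\gamma_k$, for a constant $C_0\ge1$. For this we use Theorem~\ref{thm:congest}, or take $D=V$ if $k=0$. Apply Lemma~\ref{lem:separate} to $D$ with $q=4k+1$ and $Q=2CC_0$. We get $H$ such that, for a constant $C_1\ge1$,
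\[\Ex|H|\le\gamma_k/2\qquad\text{and}\qquad\Ex\sum_{t\in D\setminus H}\bigl|D\cap B^{G-H}_{q}(t)\bigr|\le C_1\gamma_k.\]
Let $P=V\setminus B_k(H)$ and $D'=D\cap B_k(P)$. Note that $D'$ is disjoint from $H$. The set $H\cup D'$ is distance-$k$ dominating, so $\Ex|D'|\ge\gamma_k/2$.

Every vertex of $D'$ becomes \emph{active} independently with probability $\theta=1/(4C_1)$. An active vertex $t$ \emph{survives} if $B_q^{G-H}(t)$ contains no other active vertex. By the union bound, the expected number of survivors is at least
\[\theta\gamma_k/2-\theta^2C_1\gamma_k=\theta\gamma_k/4.\]
Every survivor $t$ picks the vertex $x_t$ of least identifier in $P\cap B_k(t)$, and we output the picked vertices.

Suppose that $\dist(x_t,x_{t'})\le2k+1$ for distinct survivors $t,t'$. Follow shortest paths from $t$ to $x_t$, then to $x_{t'}$, and then to $t'$. This walk has length at most $q$. Each of its vertices is within distance $k$ of $P$, so it avoids $H$. This contradicts the survival of $t$. Hence the picked vertices are distinct and form a distance-$(2k+1)$ independent set.

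Survival is tested by flooding the least and the greatest active identifier in $G-H$. A survivor finds $x_t$ by flooding, and informs it by sending its identifier through $B_k^{G-H}(t)$. These balls are pairwise disjoint, so the algorithm is fast.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We close with some questions that our results leave open.
\begin{itemize}
\item Can Theorem~\ref{thm:congest} be derandomized? We use randomness for the levels, for the separating set, and for the names. The names look hardest to remove, since they replace many comparisons of full identifiers.
\item Does Theorem~\ref{thm:congest} extend to polynomially bounded weights? The selection rule of Section~\ref{sec:explore} uses the fact that every vertex on the way to a good dominator is equally cheap.
\item Our approximation ratios are large: the bound in Lemma~\ref{lem:elected} is exponential in $\ell$. What is the best ratio achievable in a constant number of rounds on planar graphs, as a function of $r$?
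\item Suppose that a subgraph-closed class admits, for every $r$, a constant-round constant-factor approximation of \textsc{Distance-$r$ Dominating Set}. Must it have bounded expansion?
\end{itemize}

\end{document}
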